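\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\Js}{J^{\mathrm{sing}}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

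\title[Topological complexity of aspherical manifolds]{Topological complexity of aspherical manifolds: dimension three and the role of the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological complexity of every closed orientable aspherical $3$-manifold. It equals $3$ for the torus, $5$ for the other Seifert manifolds with orientable base and pairwise coprime multiplicities, and $6$ in all remaining cases. Neofytidis asked whether a closed aspherical $n$-manifold with centreless fundamental group must have the maximal complexity $2n$. Thus the answer is yes for $n=3$. We show that it is no for every $n\geq 5$, by constructing nonpositively curved examples of complexity $n+4$. We also prove that a connected sum of two closed orientable aspherical manifolds has maximal complexity, which answers the second part of his question.
\end{abstract}

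\maketitle

\section{Introduction}

The \emph{topological complexity} $\TC(M)$ of a space $M$ was introduced by M.\ Farber \cite{Farber} to measure how discontinuous a motion planner on $M$ has to be. It is the least $k$ such that $M\times M$ is a union of $k+1$ open sets, on each of which the two projections to $M$ are homotopic. Equivalently, it is the reduced sectional category of the free path fibration. A closed $n$-manifold satisfies $\TC(M)\leq 2n$, and its complexity is called \emph{maximal} if equality holds. In the other direction, $\TC(M)\geq k$ whenever some product of $k$ classes of the form $\bar x=1\times x-x\times 1$ is nonzero in $H^*(M\times M;\QQ)$. Manifolds in this paper are connected.

If $M$ is aspherical, then $\TC(M)$ depends only on $G=\pi_1(M)$, but it is difficult to read off from the group. Even the list of values for closed surfaces was completed only when D.\ Cohen and L.\ Vandembroucq \cite{CV} showed that the Klein bottle has complexity $4$. The next case is that of $3$-manifolds, whose Lusternik--Schnirelmann category has long been known \cite{GG}.

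There are several partial results. A.\ Dranishnikov \cite{Dra}, sharpening work of Farber and S.\ Mescher \cite{FM}, proved that $\TC(BG)=2\cd G$ for every non-cyclic torsion-free hyperbolic group. This covers hyperbolic $3$-manifolds, and K.\ Li \cite{Li} extended the method to toral relatively hyperbolic groups. Mescher \cite{Mescher} showed that a closed oriented $3$-manifold with a nonzero atoroidal class of degree two has $\TC\geq5$. N.\ Daundkar, R.\ Santhanam and S.\ Thandar \cite{DST} narrowed the value down to $5$ or $6$ for many Seifert manifolds. There is also the general estimate
$$\TC(BG)\geq 2\cd G-\max_{g\neq1}\cd Z(g)$$
of \cite{EFMO}, where $Z(g)$ denotes the centralizer. It gives at most $4$ for a $3$-manifold group containing $\ZZ^2$. Our first result is the complete answer in the orientable aspherical case.

\begin{theorem}\label{ThmThree}
Let $M$ be a closed orientable aspherical $3$-manifold.
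\begin{enumerate}
\item If $M=T^3$, then $\TC(M)=3$.
\item If $M\neq T^3$ has a Seifert fibration over an orientable surface whose exceptional fibres, if any, have pairwise coprime multiplicities, then $\TC(M)=5$.
\item In all other cases, $\TC(M)=6$.
\end{enumerate}
\end{theorem}

In the first two cases $M$ carries a circle action and $G$ has non-trivial centre. That symmetries and central subgroups can lower topological complexity was shown by M.\ Grant \cite{Grant}. C.\ Neofytidis asked whether, for aspherical manifolds, a centre is necessary for this to happen.

\begin{question}[{\cite[Question 5.5]{Neo}}]\label{Que}
Let $M$ be a closed oriented aspherical $n$-manifold.
\begin{enumerate}
\item[(a)] If $\pi_1(M)$ has trivial centre, is $\TC(M)$ maximal?
\item[(b)] Is $\TC(M\# L)$ maximal for every closed oriented aspherical $n$-manifold $L$?
\end{enumerate}
\end{question}

The answer to (a) is yes for surfaces \cite{Farber}, and for $3$-manifolds by Theorem \ref{ThmThree}. From dimension five onwards it is no. In fact the complexity can stay within a constant of the lower bound $n$, which holds for all closed aspherical $n$-manifolds.

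\begin{theorem}\label{ThmSmall}
For every $n\geq5$ there is a closed orientable Riemannian $n$-manifold $M$ of nonpositive sectional curvature such that every finite index subgroup of $\pi_1(M)$ has trivial centre, and
$$\TC(M)=n+4<2n.$$
\end{theorem}

We do not know the answer to (a) in dimension four. Part (b) was verified in \cite{Neo} when $M$ is a negatively curved $4$-manifold with $b_2(M)\neq0$, and the corresponding statement for the wedge $M\vee L$ follows from \cite{DS}. We prove it in general.

\begin{theorem}\label{ThmSum}
If $M$ and $L$ are closed oriented aspherical manifolds of dimension $n\geq2$, then $\TC(M\# L)=2n$.
\end{theorem}

The lower bounds in Theorems \ref{ThmThree} and \ref{ThmSum} grow out of an idea of Grant and Mescher \cite{GM}. They proved that symplectically atoroidal manifolds have maximal complexity by showing that the zero-divisor of the symplectic class vanishes on the fibrewise join of two path fibrations, and so has $\TC$-weight two. By a Mayer--Vietoris argument, the obstruction to this vanishing lies on the free loop space. For an aspherical space, it therefore lies on the centralizers in $G$.

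We apply this idea to the higher fibrewise joins, where centralizers give rise to a \emph{singular set}. A class which vanishes on this set has weight at least its degree. We replace the singular set by a graph, or enlarge it in a controlled way, so that a Mayer--Vietoris sequence decides the question once more. The equivariant description of the joins is taken from \cite{FGLO}. Centralizers appear as obstructions in \cite{FM}, and dimension counts for the singular set underlie \cite{Dra} and \cite{Li}. The main new step is Proposition \ref{PropSix}, which extracts a torsion class of maximal weight from a pair of exceptional fibres.

Section \ref{weight} relates weights to the singular set. Section \ref{trees} treats groups acting on trees. Section \ref{seifert} treats Seifert manifolds and ends with the proof of Theorem \ref{ThmThree}. The manifolds of Theorem \ref{ThmSmall} are built in Section \ref{small}. Section \ref{appl} contains the proof of Theorem \ref{ThmSum} and further computations, including the Klein bottles of all dimensions.

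\section{The $\TC$-weight of a class and the singular set of the join}\label{weight}

For a discrete group $R$, an $R$-complex $Y$ and an $R$-module $A$, we write $H^*_R(Y;A)$ for the cohomology of the Borel construction $ER\times_RY$ with local coefficients in $A$.

\begin{definition}
A class $u\in H^*(R;A)$ \emph{dies on $Y$} if its image in $H^*_R(Y;A)$ is zero.
\end{definition}

We will use the following standard facts.
\begin{enumerate}
\item[(D1)] If $u$ dies on $Y$ and $Y'\to Y$ is an $R$-map, then $u$ dies on $Y'$. The converse holds if the map is a non-equivariant homotopy equivalence. Dying on $Y$ is also preserved under pullback along a homomorphism $R'\to R$.
\item[(D2)] If $Y$ is the union of invariant subcomplexes $Y_1$ and $Y_2$, and $u_i$ dies on $Y_i$, then $u_1\cup u_2$ dies on $Y$.
\item[(D3)] If $Y$ is a graph on which $R$ acts without inversions, there is an exact Mayer--Vietoris sequence
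$$\prod_e H^{k-1}(R_e;A)\to H^k_R(Y;A)\to\prod_v H^k(R_v;A),$$
where $e$ and $v$ run over representatives of the orbits of edges and vertices.
\end{enumerate}

Now fix a group $G$, and let $\Pi=G\times G$ act on $G$ by $(a,b)\cdot g=agb^{-1}$. The free path fibration of $BG$ is fibre homotopy equivalent to the covering $E\Pi\times_\Pi G\to B\Pi$. The fibrewise join of $k$ copies of it is therefore $E\Pi\times_\Pi J_k$, where
$$J_k=G*\dots*G\qquad(k\text{ factors})$$
is a simplicial complex of dimension $k-1$; see \cite{FGLO}. A class $u\in H^*(\Pi;A)$ which dies on $J_k$ has $\TC$-weight at least $k$ in the sense of \cite{FG}, and we write $\wgt(u)\geq k$ to express this vanishing.

\begin{prop}\label{PropSchwarz}
Let $N$ be a closed manifold and $f:N\to BG$ a map. If $\wgt(u)\geq k$ and $(f\times f)^*u\neq0$, then $\TC(N)\geq k$.
\end{prop}
\begin{proof}
If $\TC(N)<k$, then by a theorem of Schwarz \cite{Schwarz} the fibrewise join of $k$ path fibrations of $N$ has a section. Hence $f\times f$ lifts to $E\Pi\times_\Pi J_k$, where $u$ vanishes.
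\end{proof}

Let $J=\bigcup_kJ_k$. Its vertices are the pairs $(g,i)\in G\times\NN$, and we call $g$ the \emph{label} of $(g,i)$. For a non-empty set $L\subseteq G$, the simplices with all labels in $L$ form a contractible subcomplex $J(L)$.

Given a simplex $\sigma$ with labels $g_0,\dots,g_r$, let $D_\sigma\leq G$ be generated by the elements $g_ig_j^{-1}$. All labels of $\sigma$ lie in the coset $D_\sigma g_0$. An element of $\Pi$ which preserves $\sigma$ fixes each of its vertices, so the stabilizer of $\sigma$ is
\begin{equation}\label{stab}
\Pi_\sigma=\{(a,g_0^{-1}ag_0)\mid a\in Z(D_\sigma)\}.
\end{equation}
If $C\leq G$ is a central subgroup, then $\Delta C=\{(c,c)\mid c\in C\}$ acts trivially on $J$.

\begin{definition}
A simplex $\sigma$ is \emph{singular relative to $C$} if some element of $G\setminus C$ centralizes $D_\sigma$. These simplices form an invariant subcomplex $\Js_C$. For $C=1$ we simply speak of singular simplices and write $\Js$.
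\end{definition}

\begin{prop}\label{PropWeight}
Let $C\leq G$ be central and put $R=\Pi/\Delta C$. If $u\in H^k(R;A)$ dies on $\Js_C$, then its pullback to $\Pi$ has weight at least $k$.
\end{prop}
\begin{proof}
By \eqref{stab}, the group $R$ freely permutes the simplices of $J_k$ which are not in $\Js_C$. They have dimension less than $k$, so $H^k_R(J_k,J_k\cap\Js_C;A)=0$. Hence $H^k_R(J_k;A)$ injects into $H^k_R(J_k\cap\Js_C;A)$, and $u$ dies on $J_k$. Now apply (D1).
\end{proof}

For manifolds, Poincar\'e duality shows that one nonzero class of any degree is enough.

\begin{cor}\label{CorPD}
Let $M$ be a closed orientable aspherical $n$-manifold with fundamental group $G$. If some nonzero class $u\in H^k(\Pi;A)$ dies on $\Js$, then $\TC(M)=2n$.
\end{cor}
\begin{proof}
The class $u\cap[M\times M]\in H_{2n-k}(\Pi;A)$ is nonzero. It therefore pairs non-trivially with some $u'\in H^{2n-k}(\Pi;\Hom(A,\QQ/\ZZ))$. Then $u\cup u'$ is a nonzero class of degree $2n$ which dies on $\Js$. Apply Propositions \ref{PropWeight} and \ref{PropSchwarz}.
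\end{proof}

The next lemma allows us to ignore small parts of the singular set.

\begin{lemma}\label{LemmaAdd}
Let $J'\subseteq J$ be a $\Pi$-invariant subcomplex, and let $\cL$ be a $\Pi$-invariant collection of non-empty subsets of $G$. Suppose that
\begin{enumerate}
\item each simplex not in $J'$ lies in $J(L)$ for at most one $L\in\cL$;
\item for $L\in\cL$, all components of $J(L)\cap J'$ are contractible;
\item for $L\in\cL$, the stabilizer $\Pi_L$ satisfies $\cd\Pi_L\leq k-2$.
\end{enumerate}
Then any class in $H^k(\Pi;A)$ which dies on $J'$ also dies on $J''=J'\cup\bigcup_{L\in\cL}J(L)$.
\end{lemma}
\begin{proof}
By (1) and excision, $H^k_\Pi(J'',J';A)$ is the product of the groups $H^k_{\Pi_L}(J(L),J(L)\cap J';A)$, one for each orbit in $\cL$. By (2), $H^{k-1}_{\Pi_L}(J(L)\cap J';A)$ is a product of $(k-1)$-st cohomology groups of subgroups of $\Pi_L$. It vanishes by (3), as does $H^k_{\Pi_L}(J(L);A)=H^k(\Pi_L;A)$. Thus $H^k_\Pi(J'',J';A)=0$, and $H^k_\Pi(J'';A)$ injects into $H^k_\Pi(J';A)$.
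\end{proof}

Our upper bounds use the following special case of a result of Grant \cite{Grant}. We include the short proof.

\begin{lemma}\label{LemmaUpper}
Let $M$ be a closed manifold, and let $f:M\times M\to B$ be a map to a compact metrizable space of covering dimension at most $d$. If the two projections to $M$ are homotopic on each fibre of $f$, then $\TC(M)\leq d$.
\end{lemma}
\begin{proof}
Since $M$ is an ANR, the projections are homotopic on a neighbourhood of each fibre. By compactness, this neighbourhood may be taken of the form $f^{-1}(V)$ with $V$ open. The resulting cover of $B$ has an open refinement consisting of $d+1$ families of pairwise disjoint sets. The preimages of the unions of these families form the required cover.
\end{proof}

\section{The singular set for groups acting on trees}\label{trees}

In this section $G$ is a torsion-free group acting without inversions on a tree $T$. An element is \emph{hyperbolic} if it has no fixed point. We assume that
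\begin{equation}\label{cyclic}
\text{the centralizer of every hyperbolic element of $G$ is infinite cyclic.}
\end{equation}
This holds if the action is \emph{acylindrical}, meaning that all sufficiently long segments have trivial pointwise stabilizer. Indeed, the centralizer of a hyperbolic element then acts faithfully by translations on its axis. Put
$$Y=\{(p,p')\in T\times T\mid Gp=Gp'\}.$$
This is a $\Pi$-graph. Its vertices and edges are the pairs of vertices and of edges of $T$ lying in a common orbit, and the stabilizer of $(p,p')$ is $G_p\times G_{p'}$.

\begin{prop}\label{PropTree}
If $k\geq4$ and $u\in H^k(\Pi;A)$ dies on $Y$, then $u$ dies on $\Js$.
\end{prop}
\begin{proof}
Let $J'\subseteq J$ consist of the simplices $\sigma$ for which $D_\sigma$ fixes a point of $T$. Consider the invariant subcomplex
$$W=\bigcup_\sigma\sigma\times Y_\sigma\subseteq J'\times Y,\qquad Y_\sigma=\{(p,p')\mid gp'=p\text{ for all labels $g$ of }\sigma\}.$$
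The first coordinate identifies $Y_\sigma$ with the fixed subtree of $D_\sigma$. So over each open simplex, the projection $W\to J'$ is a product with contractible fibre. The same holds for $W\to Y$ over each open cell, since the fibre over $(p,p')$ is $J(\{g\mid gp'=p\})$. Both projections are therefore homotopy equivalences, and $u$ dies on $J'$ by (D1).

Let $h$ be hyperbolic and let $1\neq a\in Z(h)$. Then $a$ is hyperbolic too, and \eqref{cyclic} gives $Z(a)=Z(h)$. Hence two groups of the form $Z(h)$ either coincide or intersect trivially. The normalizer of $Z(h)$ is torsion-free and contains $Z(h)$ with index at most two. It is thus cyclic, and so equals $Z(h)$.

Let $\cL$ be the collection of cosets $L=Z(h)g$ with $h$ hyperbolic. Two distinct members share at most one element. We have $J(L)\cap J'=\bigsqcup_{g'\in L}J(\{g'\})$ and $\Pi_L=Z(h)\times g^{-1}Z(h)g\cong\ZZ^2$. By Lemma \ref{LemmaAdd}, the class $u$ dies on $J''=J'\cup\bigcup_LJ(L)$.

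It remains to see that $\Js\subseteq J''$. Let $\sigma$ be a simplex not in $J'$, and suppose that $a\neq1$ centralizes $D_\sigma$. The group $D_\sigma$ is finitely generated and has no fixed point, so it contains a hyperbolic element $h$ \cite[I.6.5]{Serre}. Then $D_\sigma\subseteq Z(a)=Z(h)$, and $\sigma$ lies in $J(L)$ for some $L\in\cL$.
\end{proof}

\begin{cor}\label{CorTree}
Let $M$ be a closed orientable aspherical manifold of dimension $n\geq2$. If $\pi_1(M)$ acts on a tree without inversions and without a global fixed point, and \eqref{cyclic} holds, then $\TC(M)=2n$.
\end{cor}
\begin{proof}
A finite orbit in $T$ would give a global fixed point, so all stabilizers $G_p$ have infinite index. They are fundamental groups of non-compact aspherical $n$-manifolds, whence $\cd G_p\leq n-1$. All stabilizers in $Y$ thus have cohomological dimension at most $2n-2$, and $H^{2n}_\Pi(Y;\ZZ)=0$ by (D3). By Proposition \ref{PropTree} the generator of $H^{2n}(\Pi;\ZZ)$ dies on $\Js$, and Corollary \ref{CorPD} applies.
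\end{proof}

\section{Classes of large weight on Seifert manifolds}\label{seifert}

We begin with circle actions, in any dimension $n\geq2$ and without assuming orientability. Let $M$ be a closed smooth manifold with universal cover $X=P\times\RR$, where $P\cong\RR^{n-1}$. Suppose that the translations of the factor $\RR$ commute with $G=\pi_1(M)$ and induce an effective action of $\RR/\ZZ$ on $M$. We then say that $M$ has a \emph{Seifert action}.

Translation by $1$ generates a central subgroup $C\leq G$, and $\Gamma=G/C$ acts properly and effectively on $P$. If $F\subseteq M$ is the orbit covered by $\{p\}\times\RR$, then $\Gamma_p=\pi_1(F)/C$ is finite cyclic. Its order is the \emph{multiplicity} of $F$. A Seifert fibration of a closed orientable aspherical $3$-manifold over an orientable surface comes from such an action. In that case $\Gamma$ is a discrete group of orientation-preserving isometries of the Euclidean or hyperbolic plane $P$; see \cite{Scott}.

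Call a conjugation-invariant family $\cD$ of non-trivial subgroups of $\Gamma$ \emph{admissible} if distinct members intersect trivially, and if for each $a\in G\setminus C$ the image of $Z(a)$ in $\Gamma$ lies in a member of $\cD$. We refer to the elements of $\Gamma$ as \emph{points}, and to the cosets $D\gamma$ with $D\in\cD$ as \emph{lines}. Two distinct points lie on at most one line. Let $\cG$ be the bipartite incidence graph of points and lines. It carries an action of $\Gamma\times\Gamma$, and hence of $R=\Pi/\Delta C$.

\begin{lemma}\label{LemmaGraph}
Let $\cD$ be admissible. If $u\in H^k(R;A)$ dies on $\cG$, then its pullback to $\Pi$ has weight at least $k$.
\end{lemma}
\begin{proof}
Let $\sigma$ be singular relative to $C$. If its labels all have the same image in $\Gamma$, assign this point to $\sigma$. Otherwise their images lie on a unique line, which we assign to $\sigma$. This defines an equivariant simplicial map from the barycentric subdivision of $\Js_C$ to $\cG$. Apply (D1) and Proposition \ref{PropWeight}.
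\end{proof}

\begin{prop}\label{PropSix}
Let $M$ be a closed $n$-manifold with a Seifert action. Suppose that every non-trivial element of $\Gamma$ has abelian centralizer in $\Gamma$ and fixes at most one point of $P$. If two distinct orbits have multiplicities which are not coprime, then $\TC(M)=2n$.
\end{prop}
\begin{proof}
Each non-trivial element of $\Gamma$ lies in a unique maximal abelian subgroup, namely its centralizer. These subgroups form an admissible family $\cD$.

Let $F_1,F_2$ be the two orbits, and let $p_1,p_2\in P$ be corresponding points. They lie in different $\Gamma$-orbits. Let $\Omega\subseteq P\times P$ be the $(\Gamma\times\Gamma)$-orbit of $o=(p_1,p_2)$, and let $K=\Gamma_{p_1}\times\Gamma_{p_2}$ be the stabilizer of $o$. We construct two classes, one vanishing on the stabilizers of points of $\cG$ and the other on the stabilizers of lines.

Let $\cO$ be the orientation module of $P\times P$. Excision and the Thom isomorphism give
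$$H^{2n-2}_{\Gamma\times\Gamma}\big(P\times P,(P\times P)\setminus\Omega;\ZZ\Omega\otimes\cO\big)\cong H^0(K;\ZZ\Omega).$$
Take the class corresponding to $o\in\ZZ\Omega$, and let
$$\theta\in H^{2n-2}(\Gamma\times\Gamma;\ZZ\Omega\otimes\cO)$$
be its image in absolute cohomology. It dies on $(P\times P)\setminus\Omega$. The stabilizer of a point $\gamma\in\Gamma$ preserves the contractible set $\{(\gamma p,p)\mid p\in P\}$. This set misses $\Omega$, because $p_1\notin\Gamma p_2$. Hence $\theta$ restricts to zero on the stabilizer of every point.

The group $H_2(K;\ZZ)=\Lambda^2K$ is cyclic, and its order is the greatest common divisor of the two multiplicities. So we can choose a nonzero class $c_0\in H^2(K;\QQ/\ZZ)=\Hom(\Lambda^2K,\QQ/\ZZ)$. Under Shapiro's isomorphism it corresponds to a class
$$c\in H^2(\Gamma\times\Gamma;\Hom(\ZZ\Omega,\QQ/\ZZ)).$$

We claim that the stabilizer in $K$ of any line $D\gamma$ is cyclic. If not, it injects into neither factor of $K$, so it contains non-trivial elements $(\alpha,1)$ and $(1,\beta)$. Then $\alpha$ and $\gamma\beta\gamma^{-1}$ both lie in $D$, and so they commute. Their unique fixed points $p_1$ and $\gamma p_2$ must coincide, a contradiction.

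By the double coset formula, the restriction of $c$ to the stabilizer of a line lies in a product of groups $H^2(K';\QQ/\ZZ)$, where each $K'$ is the stabilizer in $K$ of some line. These groups vanish, since $K'$ is cyclic. Hence $c$ restricts to zero on the stabilizer of every line.

Cut $\cG$ at the midpoints of its edges. This writes it as a union of two invariant subcomplexes, which retract equivariantly onto the set of points and the set of lines. By (D2), the product $\theta\cup c$ dies on $\cG$. So does its image
$$u\in H^{2n}(\Gamma\times\Gamma;(\QQ/\ZZ)\otimes\cO)$$
under the evaluation pairing. By Lemma \ref{LemmaGraph}, the pullback of $u$ to $M\times M$ has weight at least $2n$.

Finally we show that this pullback is nonzero. The module $\cO$ pulls back to the orientation module of $M\times M$. The projection $X\times X\to P\times P$ is an equivariant submersion, and the preimage of $\Omega$ descends to the torus $F_1\times F_2$. The pullback of $\theta$ is therefore Poincar\'e dual to the class of this torus with coefficient $o\in\ZZ\Omega$. Restricting $c$ to $K$ and evaluating at $o$ gives back $c_0$. It follows that
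$$\langle u,[M\times M]\rangle=\pm\langle c_0,[F_1\times F_2]\rangle.$$
Since $\pi_1(F_1\times F_2)=\ZZ^2$ surjects onto $K$, the torus represents a generator of $\Lambda^2K$. The right-hand side is thus nonzero, and Proposition \ref{PropSchwarz} completes the proof.
\end{proof}

\begin{prop}\label{PropFive}
Let $M$ be as in case (2) of Theorem \ref{ThmThree}. Then $\TC(M)=5$.
\end{prop}
\begin{proof}
For the upper bound, apply Lemma \ref{LemmaUpper} to the quotient of $M\times M$ by the diagonal circle action, which is a $5$-dimensional orbifold. Consider the orbit of $(x,y)$. If $y=\lambda x$ for some $\lambda\in S^1$, then the two projections differ on this orbit by the action of $\lambda$, and so they are homotopic. Otherwise $x$ and $y$ lie on different fibres, and the stabilizer of $(x,y)$ is trivial by coprimality. The projections are then the orbit maps $S^1\to M$ of $x$ and of $y$, which are homotopic because $M$ is connected. Hence $\TC(M)\leq5$.

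For the lower bound, we first find an admissible family of cyclic groups. If $P$ is hyperbolic, take the maximal abelian subgroups of $\Gamma$. If $P$ is Euclidean, then the base is a torus without cone points, since the other possible lists of multiplicities are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. As $M\neq T^3$, the group $G$ is then a non-abelian central extension of $\Gamma=\ZZ^2$ by $\ZZ$. Commuting elements of $G$ have linearly dependent images, so the maximal cyclic subgroups of $\Gamma$ form an admissible family.

In $\Gamma\times\Gamma$, the stabilizer of a point is isomorphic to $\Gamma$. The stabilizer of a line $D\gamma$ projects to the second factor with kernel $D$. The kernel of $R\to\Gamma\times\Gamma$ is infinite cyclic, and $\cd_\QQ\Gamma=2$. So the stabilizers in $R$ of points and edges of $\cG$ have $\cd_\QQ\leq3$, and those of lines have $\cd_\QQ\leq4$. By (D3), every class in $H^5(R;\QQ R)$ dies on $\cG$.

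The group $R$ acts properly and cocompactly on $(X\times X)/\RR\cong\RR^5$. Therefore $H^i(R;\QQ R)\cong H^i_c(\RR^5;\QQ)$ is $\QQ$ for $i=5$ and zero otherwise. The Gysin sequence
$$H^3(R;\QQ R)\to H^5(R;\QQ R)\to H^5(\Pi;\QQ R)$$
of the central extension $\Delta C\to\Pi\to R$ shows that a generator pulls back to a nonzero class. This class has weight at least $5$ by Lemma \ref{LemmaGraph}, so $\TC(M)\geq5$.
\end{proof}

We turn to Seifert fibrations which do not come from a circle action.

\begin{prop}\label{PropNonor}
Let $M$ be a closed orientable aspherical $3$-manifold with a Seifert fibration over a non-orientable surface. If $G=\pi_1(M)$ is not virtually abelian, then $\TC(M)=6$.
\end{prop}
\begin{proof}
Let $z\in G$ be the class of a regular fibre. The group $\Gamma=G/\langle z\rangle$ is a discrete cocompact group of isometries of the Euclidean or hyperbolic plane $P$, and it contains no reflections \cite{Scott}. Write $\hat g$ for the image in $\Gamma$ of $g\in G$. The elements for which $\hat g$ preserves orientation form a subgroup $G^+$ of index two, which centralizes $z$. Any $g\notin G^+$ inverts $z$, and $\hat g$ is a glide reflection. It preserves exactly one geodesic, its axis. The stabilizer $G_\ell\leq G$ of such an axis $\ell$ is torsion-free and virtually $\ZZ^2$, so $\cd G_\ell=2$. It is its own normalizer, because it preserves no other geodesic.

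We claim that if $g\notin G^+$ has axis $\ell$ and commutes with $a\neq1$, then $Z(a)\subseteq G_\ell$. Since $g$ inverts $z$, we have $\hat a\neq1$. The isometry $\hat a$ commutes with $\hat g$ and is not a reflection, so it acts on $\ell$ by a non-trivial translation. If $P$ is hyperbolic, then $\ell$ is the only axis of $\hat a$, and the claim follows.

If $P$ is Euclidean, the preimage in $G$ of the translation lattice is a central extension of $\ZZ^2$ by $\ZZ$. It is non-abelian by hypothesis. Hence, if $h\in Z(a)$ and $\hat h$ is a translation, then $\hat h$ is parallel to the translation $\hat a^2$, and so it preserves $\ell$. For any other $h\in Z(a)$, the linear part of $\hat h$ is non-trivial and fixes the direction of $\ell$, so it equals that of $\hat g$. Then $hg\in Z(a)$ maps to a translation, and again $h\in G_\ell$. This proves the claim.

Let $J'=J(G^+)\sqcup J(G\setminus G^+)$, and let $\cL$ consist of all cosets $L=G_\ell g_0$, where $\ell$ is the axis of a glide reflection in $\Gamma$. If $\sigma$ is not in $J'$, then $D_\sigma$ contains an element outside $G^+$. So $\sigma$ lies in at most one $J(L)$, and by the claim it lies in one if it is singular. Each $J(L)\cap J'$ has two contractible components, and $\Pi_L=G_\ell\times g_0^{-1}G_\ell g_0$ has cohomological dimension $4$.

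The Borel construction of $J'$ is homotopy equivalent to a connected double cover of $M\times M$. The generator of $H^6(\Pi;\ZZ/2)$ therefore dies on $J'$. By Lemma \ref{LemmaAdd} it dies on $\Js$, and Corollary \ref{CorPD} applies.
\end{proof}

The \emph{Hantzsche--Wendt manifold} is the flat $3$-manifold whose holonomy group $\Phi\cong(\ZZ/2)^2$ is generated by the half-turns about the coordinate axes.

\begin{prop}\label{PropHW}
The Hantzsche--Wendt manifold has topological complexity $6$.
\end{prop}
\begin{proof}
Let $\varphi:G\to\Phi$ be the holonomy, and define $\delta:\Pi\to\Phi$ by $\delta(a,b)=\varphi(a)\varphi(b)^{-1}$. If $a\neq1$, then $a^2$ is a nonzero translation. Thus $\varphi(Z(a))$ fixes a nonzero vector, and so has order at most two. The labels of a singular simplex therefore have at most two images in $\Phi$. This gives a $\delta$-equivariant map from $\Js$ to the complete graph on $\Phi$.

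After subdividing this graph once, $\Phi$ acts freely on its edges and with cyclic vertex stabilizers. By (D3), the nonzero class $c\in H^2(\Phi;\QQ/\ZZ)\cong\ZZ/2$ dies on it. Hence $\delta^*c$ dies on $\Js$. Choose $a,b\in G$ whose images generate $\Phi$. The subgroup $\langle a\rangle\times\langle b\rangle\cong\ZZ^2$ of $\Pi$ surjects onto $\Phi$, so $\delta^*c$ is nonzero on it. Apply Corollary \ref{CorPD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmThree}]
Case (1) is in \cite{Farber}, and case (2) is Proposition \ref{PropFive}. Suppose that $M$ belongs to neither case.

If $M$ has a Seifert fibration over an orientable surface, then two of its multiplicities have a common factor. A non-trivial orientation-preserving isometry of the Euclidean or hyperbolic plane fixes at most one point, and has abelian centralizer among such isometries. So Proposition \ref{PropSix} applies. The Hantzsche--Wendt manifold is the only closed orientable flat $3$-manifold without such a fibration. All other Seifert manifolds are therefore covered by Propositions \ref{PropNonor} and \ref{PropHW}.

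Now suppose that $M$ is not Seifert fibred. By geometrization (see \cite{AFW}), $M$ is hyperbolic, or is a Sol manifold, or has a non-trivial JSJ decomposition and is not finitely covered by a torus bundle. In the first case $\TC(M)=6$ by \cite{Dra}.

In the second case $M$ is a torus bundle or a union of two twisted $I$-bundles over the Klein bottle. The group $G$ acts on a simplicial line with kernel $\ZZ^2$, and each hyperbolic element acts on this kernel by an Anosov matrix. Its centralizer thus meets the kernel trivially and acts by translations, which gives \eqref{cyclic}.

In the third case the action of $G$ on the JSJ tree is acylindrical \cite[Lemma 2.4]{WZ}, so \eqref{cyclic} holds again. In both of the last two cases Corollary \ref{CorTree} gives $\TC(M)=6$.
\end{proof}

\section{Centreless manifolds of small complexity}\label{small}

By Corollary \ref{CorPD}, a counterexample to Question \ref{Que}(a) needs so many centralizers that no nonzero class dies on $\Js$. We achieve this with a family of partially defined circle actions. None of them extends to the whole manifold, but any two points lie in the domains of all but two of them. The gluing is the flip construction familiar from nonpositively curved graph manifolds, which goes back to Gromov \cite{Gromov}; see \cite{FLS} for higher dimensions.

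Put $m=n-2\geq3$. Let $S$ be a closed oriented surface of genus $m$. Choose disjoint simple closed curves $s_1,\dots,s_m$ with connected complement, and disjoint annular neighbourhoods $s_i\times[-1,1]$. Let $S_0$ be the complement of the interiors of these annuli. Write $T^m=C_1\times\dots\times C_m$ as a product of circles, and put $T_i=\prod_{k\neq i}C_k$. The part of $S\times T^m$ over the $i$-th annulus is
$$\big([-1,1]\times C_i\big)\times s_i\times T_i.$$
Remove a disc from the interior of the cylinder $[-1,1]\times C_i$ and glue in a one-holed torus $H_i$. Call the resulting surface $\Sigma_i$. Doing this for every $i$ yields a closed oriented $n$-manifold
$$M=N_0\cup N_1\cup\dots\cup N_m,\qquad N_0=S_0\times T^m,\quad N_i=\Sigma_i\times s_i\times T_i.$$
The pieces $N_1,\dots,N_m$ are pairwise disjoint. Each meets $N_0$ in two copies of $s_i\times T^m$.

\begin{prop}\label{PropCentre}
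The manifold $M$ has a metric of nonpositive sectional curvature, and every finite index subgroup of $G=\pi_1(M)$ has trivial centre.
\end{prop}
\begin{proof}
The surfaces $S_0$ and $\Sigma_i$ have negative Euler characteristic. They therefore carry nonpositively curved metrics which are flat cylinders of circumference one near the boundary. (Take a complete hyperbolic metric of finite area, flatten the cusps by convex warping functions, and rescale.) Give all circle factors length one. The product metrics on the pieces then fit together to a smooth nonpositively curved metric.

Consider the Bass--Serre tree of the decomposition. Each vertex group $G_v$ is the product of a non-abelian free group with its centre $\ZZ^m$. The edge groups are isomorphic to $\ZZ^{m+1}$, and so have infinite index in the vertex groups.

Suppose that $a\in G$ centralizes a finite index subgroup $G'$. For each vertex $v$, the group $G'\cap G_v$ fixes no vertex other than $v$. Hence $a\in G_v$, and so $a$ lies in the centre of $G_v$. At a vertex of type $N_0$ this gives $a=z_1^{e_1}\cdots z_m^{e_m}$, where $z_k$ is the class of $C_k$. At an adjacent vertex of type $N_i$, the centre is the subgroup of the edge group $\langle s_i,z_1,\dots,z_m\rangle$ generated by $s_i$ and the $z_k$ with $k\neq i$. Thus $e_i=0$ for all $i$, and $a=1$.
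\end{proof}

\begin{prop}\label{PropSmallUpper}
$\TC(M)\leq n+4$.
\end{prop}
\begin{proof}
For $I\subseteq\{1,\dots,m\}$ put
$$M_I=N_0\cup\bigcup_{i\notin I}N_i,\qquad T^I=\prod_{k\in I}C_k.$$
The space $M_I$ is a compact connected manifold, possibly with boundary. The torus $T^I$ acts freely on it by rotating the circle factors. These actions are compatible with each other and preserve each piece.

For $q\in M\times M$, let $I(q)$ be the set of all $k$ such that neither coordinate of $q$ lies in the interior of $N_k$. Then $|I(q)|\geq m-2$, and $q\in M_I\times M_I$ if and only if $I\subseteq I(q)$. The set $I(q)$ is constant along the diagonal orbit $T^{I(q)}q$, so these orbits partition $M\times M$. The associated equivalence relation is the finite union of the compact sets
$$\{(q,\lambda q)\mid q\in M_I\times M_I,\ \lambda\in T^I\}.$$
It is therefore closed, and the quotient space $B$ is compact and metrizable.

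For fixed $I$, the locally closed set $\{q\mid I(q)=I\}$ is a countable union of compact $T^I$-invariant sets. The image in $B$ of each of these embeds in the manifold with corners $(M_I\times M_I)/T^I$, which has dimension $2n-|I|$. The countable closed sum theorem for covering dimension gives
$$\dim B\leq2n-(m-2)=n+4.$$

The fibre through $q=(x,y)$ is a copy of $T^I$, where $I=I(q)$. On it, the two projections are the orbit maps $T^I\to M_I$ of $x$ and of $y$. A path from $x$ to $y$ in $M_I$ gives a homotopy between them. Now apply Lemma \ref{LemmaUpper}.
\end{proof}

\begin{prop}\label{PropSmallLower}
$\TC(M)\geq n+4$.
\end{prop}
\begin{proof}
We use rational coefficients. Collapsing each $H_i$ to a point gives a map $M\to S\times T^m$. Let $t_k\in H^1(M)$ be the pullback of the generator of $H^1(C_k)$. Let $\rho_1,\rho_2\in H^1(M)$ be pulled back from classes on $S$ with $\rho_i(s_j)=\delta_{ij}$ and $\rho_1\rho_2=0$. For $i=1,2$, a symplectic basis of $H^1(H_i,\partial H_i)$ gives classes $a_i,b_i\in H^1(M)$ supported in $V_i=H_i\times s_i\times T_i$. Put
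$$\alpha=a_1b_1\rho_1t_2,\qquad\beta=a_2b_2\rho_2t_1,\qquad\tau=t_3\cdots t_m.$$
Evaluating on $(V_1,\partial V_1)$ and on $(V_2,\partial V_2)$ shows that $\alpha\tau$ and $\beta\tau$ are nonzero in $H^n(M)$.

Any other product of four of the eight factors of $\alpha$ and $\beta$ vanishes. Indeed, each factor of $\beta$ restricts to zero on $V_1$, and so annihilates $a_1$ and $b_1$. Likewise each factor of $\alpha$ annihilates $a_2$ and $b_2$. The only remaining product is $\rho_1\rho_2t_1t_2=0$.

Let $\zeta=\bar a_1\bar b_1\bar\rho_1\bar t_2\,\bar a_2\bar b_2\bar\rho_2\bar t_1$. For degree reasons, only its component of bidegree $(4,4)$ contributes to $\zeta\cdot(\tau\times\tau)$. That component is $\alpha\times\beta+\beta\times\alpha$. Since $t_k^2=0$, we obtain
$$\zeta\,\bar t_3\cdots\bar t_m\cdot(\tau\times1)=\pm\zeta\cdot(\tau\times\tau)=\pm(\alpha\tau\times\beta\tau+\beta\tau\times\alpha\tau).$$
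The two summands are equal and nonzero, because $H^n(M)$ is one-dimensional. So $\zeta\,\bar t_3\cdots\bar t_m$ is a nonzero product of $8+(m-2)=n+4$ zero-divisors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSmall}]
Combine Propositions \ref{PropCentre}, \ref{PropSmallUpper} and \ref{PropSmallLower}.
\end{proof}

\section{Applications}\label{appl}

Proposition \ref{PropSchwarz} does not require the manifold to be aspherical. We use this first for connected sums.

\begin{proof}[Proof of Theorem \ref{ThmSum}]
For $n=2$ the sum is a surface of genus at least two, and the result is in \cite{Farber}. Let $n\geq3$, and put $G_1=\pi_1(M)$, $G_2=\pi_1(L)$ and $G=G_1*G_2$, so that $BG=M\vee L$. Let $\mu_1,\mu_2\in H^n(G;\ZZ)$ be the orientation classes of the two wedge summands, and put $u=\mu_1\times\mu_2$.

The group $G$ is torsion-free and acts on its Bass--Serre tree with trivial edge stabilizers, so \eqref{cyclic} holds. The graph $Y$ of Section \ref{trees} has trivial edge stabilizers, and its vertex stabilizers are conjugate to $G_1\times G_1$ or $G_2\times G_2$. The class $u$ restricts to zero on both of these groups, so it dies on $Y$ by (D3). Propositions \ref{PropTree} and \ref{PropWeight} give $\wgt(u)\geq2n$.

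Under the pinch map $M\# L\to M\vee L$, both $\mu_1$ and $\mu_2$ pull back to the orientation class. Proposition \ref{PropSchwarz} now gives $\TC(M\# L)\geq2n$.
\end{proof}

By the prime decomposition, the next result extends Theorem \ref{ThmThree} to all closed orientable $3$-manifolds whose fundamental group is torsion-free and not free.

\begin{cor}
Let $M$ be the connected sum of closed oriented aspherical $3$-manifolds $M_1,\dots,M_r$ and $k$ copies of $S^1\times S^2$. If $r\geq2$, then $\TC(M)=6$. If $r=1$ and $k\geq1$, then $\TC(M)=\max\{5,\TC(M_1)\}$.
\end{cor}
\begin{proof}
For $r\geq2$, use the class $u$ of the previous proof and the pinch map $M\to M_1\vee M_2$.

Let $r=1$. A.\ Costa and Farber \cite{CF} define a canonical class $\mathfrak v\in H^1(\Pi;I_G)$, where $I_G$ is the augmentation ideal. It is natural in $G$, and a closed $3$-manifold has complexity $6$ if and only if $\mathfrak v^6$ is nonzero on its square. By Poincar\'e duality, this means that
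$$\mathfrak v^6\cap[M\times M]\neq0\in H_0(\Pi;I_G^{\otimes6}).$$
The inclusion $\pi_1(M_1)\to\pi_1(M)$ and the retraction in the other direction carry the fundamental classes to each other in group homology. Hence $\TC(M)=6$ if and only if $\TC(M_1)=6$.

It remains to show that $\TC(M)\geq5$ when $\TC(M_1)\leq5$. If $M_1\neq T^3$, use the class of weight at least $5$ from the proof of Proposition \ref{PropFive}. It stays nonzero on $M\times M$, since maps of degree one are injective on cohomology with local coefficients. If $M_1=T^3$, let $t_1,t_2,t_3$ be a basis of $H^1(T^3)$, and let $x$ and $y$ be the generators of degrees one and two of a summand $S^1\times S^2$. Then $\bar t_1\bar t_2\bar t_3\bar x\bar y=\pm2\,\mu\times\mu$, where $\mu$ is the orientation class of $M$.
\end{proof}

A Seifert fibred integral homology sphere has base $S^2$ and pairwise coprime multiplicities. Topological complexity therefore detects Seifert fibrations on homology spheres.

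\begin{cor}
An aspherical integral homology $3$-sphere has topological complexity $5$ if it is Seifert fibred, and $6$ otherwise.
\end{cor}

Proposition \ref{PropSix} is not confined to dimension three. D.\ Davis \cite{Davis} introduced the $n$-dimensional Klein bottle
$$K_n=(T^{n-1}\times\RR/\ZZ)\big/\big((x,t)\sim(-x,t+\tfrac12)\big)$$
and gave bounds for its complexity. The case $n=2$ of the following result is the theorem of Cohen and Vandembroucq \cite{CV}.

\begin{cor}
$\TC(K_n)=2n$ for all $n\geq2$.
\end{cor}
\begin{proof}
Rotation of the last coordinate is a Seifert action with $\Gamma=\ZZ^{n-1}\rtimes\{\pm1\}$. A non-trivial translation in $\Gamma$ has centralizer $\ZZ^{n-1}$ and no fixed point. Every other non-trivial element has centralizer of order two and exactly one fixed point. There are $2^{n-1}\geq2$ orbits of multiplicity two, so Proposition \ref{PropSix} applies.
\end{proof}

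Finally, we return to the symplectic setting of \cite{GM}, where symmetry is suggested as the source of small complexity.

\begin{example}
For even $n$, the manifold $M$ of Section \ref{small} is symplectic. To see this, give $T^m$ the form $\omega_T=dt_1\wedge dt_2+\dots+dt_{m-1}\wedge dt_m$, and let $i'$ denote the index paired with $i$. Let $\omega_S$ be an area form on $S$. Choose closed $1$-forms $\eta_i$ on $S$ which restrict to a volume form on $s_i$ and to zero on $s_j$ for $j\neq i$. For small $\varepsilon>0$, the form
$$\omega_S+\omega_T+\varepsilon\sum_i\eta_i\wedge dt_{i'}$$
is symplectic on $S\times T^m$. It is also symplectic on each of the disjoint codimension two tori $s_i\times T_i$, which have trivial normal bundles. The manifold $M$ is the fibre sum of $S\times T^m$ with the products $T^2\times s_i\times T_i$ along these tori, and so it is symplectic by Gompf's theorem \cite{Gompf}.

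A non-trivial circle action on a closed aspherical manifold gives a non-trivial central element of the fundamental group \cite{CR}. Hence in every even dimension $n\geq6$ there is a closed aspherical symplectic manifold with $\TC=n+4$, no finite cover of which admits a non-trivial circle action.
\end{example}

\end{document}
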